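\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\title{Classification of Multi-Phase Waves Rational in Exponential Functions for the Conformable Time Fractional Jimbo-Miwa and Zakharov-Kuznetsov Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Solutions of the conformable time fractional Jimbo-Miwa and Zakharov-Kuznetsov equations that are rational in exponential functions are classified, with no bound on the degree or on the number of phases. For the Jimbo-Miwa equation, all nonresonant $N$-waves are determined. They form two families when the two nonlinear coefficients are equal, and two other families when they differ. For the Zakharov-Kuznetsov equation with dispersion coefficients of one sign, all quotients of finite sums of real exponentials that solve the equation are determined. Unless the nonlinear term vanishes identically, each of them is a Korteweg-de Vries multi-soliton in a single space direction. Thus no oblique interaction of solitons has this form. The results include the equations of integer order.
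\end{abstract}

\section{Introduction}
The first equation studied here is the conformable time fractional Jimbo-Miwa (JM) equation
\begin{equation}
u_{xxxy}+pu_yu_{xx}+qu_xu_{xy}+rT_t^{\beta}u_y-su_{xz}=0, \label{jm}
\end{equation}
where $t>0$, $0<\beta\le1$, and $p,q,r,s$ are nonzero real numbers with $p+q\ne0$. For $\beta=1$ and $p=q$ it belongs to the Kadomtsev-Petviashvili (KP) hierarchy \cite{jm}. Dorizzi et al.\ \cite{dorizzi} found its two-soliton solutions and showed that it is only conditionally integrable. Clarkson and Mansfield \cite{cm} studied a reduction to one space dimension with general $p$ and $q$.

Ma and Lee \cite{malee} constructed traveling waves by rational transformations. Korkmaz and Hepson \cite{kh} solved (\ref{jm}) by a rational expression of fixed degree in one exponential. For $p=q$, multi-soliton, Wronskian and Pfaffian solutions were obtained under sufficient constraints on the wave numbers \cite{wazwaz,tang1,tang2}. The multiple exp-function method \cite{mhz} searches for rational expressions in several exponentials, again with the degree fixed in advance. Hietarinta \cite{hietarinta}, Ma \cite{ma} and Shi \cite{shi} studied bilinear equations whose soliton conditions hold on the whole dispersion variety or on a component of it. The JM equation does not have this property, so the admissible sets of wave numbers have to be found.

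These sets are determined in Theorem \ref{thmjm}, for nonresonant phases, every $N$ and every degree. For $p=q$, the constraints inherited from the KP hierarchy and from its B-type analogue (BKP), together with their limits, are proved to be the only possibilities. For $p\ne q$ there are again exactly two families, and one of them consists of $N$ kinks whose wave vectors in general span all three space dimensions when $N\ge3$.

The second equation is the conformable time fractional Zakharov-Kuznetsov (ZK) equation
\begin{equation}
T_t^{\beta}u+pu\,\D u+qu_{zzz}+ru_{xxz}+su_{yyz}=0, \label{zk}
\end{equation}
with nonzero real coefficients. Here $\D=\partial_x$ gives the form solved in \cite{kh}, and $\D=\partial_z$ gives the original plasma model \cite{zk}, in which $q,r,s$ have one sign. Both forms are treated together.

Shivamoggi \cite{shivamoggi} applied Painlev\'e analysis to the ZK equation. Traveling waves were constructed by Kudryashov's method and its variants in \cite{kh,moleleki}, and those of a modified ZK equation were classified in \cite{pan}. The constructions in these papers rest on a reduction to an ordinary differential equation. Theorem \ref{thmzk} assumes no such reduction and no nonresonance condition. When $q,r,s$ have one sign, it lists every solution that is rational in finitely many real exponentials. An example shows that the sign condition cannot be dropped.

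\section{Preliminaries and Essential Tools}
On differentiable functions, the conformable derivative of \cite{khalil} is $T_t^\beta=t^{1-\beta}\partial_t$. Hence
\[
T_t^\beta=\partial_\tau,\qquad \tau=t^\beta/\beta .
\]
Given phases $\theta_1,\dots,\theta_N$ and numbers $A_{ij}$, Hirota's function is
\begin{equation}
f=\sum_{I\subset\{1,\dots,N\}}\ \prod_{i<j,\ i,j\in I}A_{ij}\ \prod_{i\in I}e^{\theta_i}. \label{f}
\end{equation}
The following classical solutions are needed \cite{jm,hirota,hirota71}. The symbol $D_k$ is Hirota's derivative in $t_k$, and any constants may be added to the phases.

\begin{theorem}\label{known}
\begin{enumerate}
\item[(a)] Let $\theta_i=\sum_{k=1}^4(\xi_i^k-\eta_i^k)t_k$ and $A_{ij}=\frac{(\xi_i-\xi_j)(\eta_i-\eta_j)}{(\xi_i-\eta_j)(\eta_i-\xi_j)}$. Then $(D_1^3D_2+2D_2D_3-3D_1D_4)f\cdot f=0$.
\item[(b)] Let $\theta_i=\sum_{k=-1,1,3}(\xi_i^k+\eta_i^k)t_k$ and $A_{ij}=\frac{(\xi_i-\xi_j)(\xi_i-\eta_j)(\eta_i-\xi_j)(\eta_i-\eta_j)}{(\xi_i+\xi_j)(\xi_i+\eta_j)(\eta_i+\xi_j)(\eta_i+\eta_j)}$. Then $(D_1^3D_{-1}-D_3D_{-1}-3D_1^2)f\cdot f=0$.
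\item[(c)] Let $\theta_i=a_ix+a_i^3t_3$ and $A_{ij}=\bigl(\frac{a_i-a_j}{a_i+a_j}\bigr)^2$. Then $w=2f_x/f$ solves the potential Korteweg-de Vries (KdV) equation $w_{t_3}=w_{xxx}+3w_x^2$.
\end{enumerate}
\end{theorem}

The next statement is the matroid intersection theorem of Edmonds \cite{edmonds} for vectors.

\begin{theorem}\label{edm}
Let $X_1,\dots,X_N$ and $Y_1,\dots,Y_N$ be vectors. The largest size of an index set on which both families are linearly independent equals the minimum of $\operatorname{rank}(X_i)_{i\in I'}+\operatorname{rank}(Y_i)_{i\in I''}$ over all decompositions $\{1,\dots,N\}=I'\sqcup I''$.
\end{theorem}

\section{Method of Solution}
The solutions are sought in the form
\begin{equation}
u=\frac{F(E_1,\dots,E_N)}{G(E_1,\dots,E_N)},\qquad E_i=e^{\omega_i},\qquad \omega_i=a_ix+b_iy+c_iz-\nu_i\tau, \label{ansatz}
\end{equation}
where $F,G$ are coprime Laurent polynomials over $\C$ and the $\omega_i$ are linearly independent over $\mathbb Q$. Every quotient of finite sums of exponentials of linear forms can be written in this way.

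The $E_i$ are algebraically independent. The $\omega_i$ may therefore be regarded as independent coordinates on $\C^N$, with $\partial_x=\sum a_i\partial/\partial\omega_i$ and so on. Put $\K=\C(E_1,\dots,E_N)$. For $n\in\Z^N$, write $E^n=\prod E_i^{n_i}$ and $a(n)=\sum n_ia_i$, and define $b(n),c(n),\nu(n),\omega(n)$ likewise. The standard basis of $\Z^N$ is $e_1,\dots,e_N$.

An \emph{order} means a total order on $\Z^N$ compatible with addition. For each order, the elements of $\K$ expand into series in the $E^n$ with well-ordered support. The least exponent is called the \emph{leading exponent}.

The Newton polytope of a Laurent polynomial is the convex hull of its exponents. Polytopes add under multiplication, so each edge for a factor is parallel to an edge for the product. A function $F/G$ is called \emph{balanced} if it is zero or its leading exponent is $\ge0$ for every order. By separation of convex sets, this means that the polytope of $F$ lies in that of $G$. If the leading exponent is always $0$, the two polytopes coincide.

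\begin{lemma}\label{darboux}
Let $V$ be a constant vector field on $\C^N$.
\begin{enumerate}
\item[(i)] If a Laurent polynomial $H\ne0$ divides $VH$, then $VE^{n-n'}=0$ for all exponents $n,n'$ of $H$.
\item[(ii)] If $h$ is algebraic over $\K$ and $V^2h=0$, then $Vh=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The exponents of $VH$ are among those of $H$, so $VH/H$ is constant.

(ii) Otherwise $g=h/Vh$ satisfies $Vg=1$, and so does its normalized trace in $\K$. But the series of $Vg$ has no constant term when $g\in\K$.
\end{proof}

Let $\ell$ be an integer linear form on $\Z^N$. The substitution $E^n\mapsto\eps^{\ell(n)}E^n$ is a translation of $\C^N$, so it turns a solution $u$ into a family of solutions
\begin{equation}
u^\eps=\sum_j\eps^ju_j . \label{deg}
\end{equation}
Let $\Phi$ be the face of the polytope of $G$ on which $\ell$ is minimal. Let $F_\Phi$ and $G_\Phi$ collect the terms with exponents in $\Phi$. Each $u_j$ is a Laurent polynomial divided by a power of $G_\Phi$. If $u$ is balanced, then $u^\eps$ tends to the solution $u_\Phi=F_\Phi/G_\Phi$ as $\eps\to0$.

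The method combines these limits with the pole expansions of Weiss, Tabor and Carnevale \cite{wtc}. The difficulty is that $F_\Phi$ and $G_\Phi$ may have common factors. The next two lemmas control this cancellation. Recall that a linear operator of order $k$ with holomorphic coefficients raises the order of a pole along a noncharacteristic hypersurface by exactly $k$.

\begin{lemma}\label{persist}
Let $F(X,\eps)$ and $G(X,\eps)$ be holomorphic near $\Omega\times\{0\}$, where $\Omega\subset\C^m$ is a domain and $G(\cdot,0)\not\equiv0$. Suppose that, for small $\eps\ne0$, the function $U^\eps=\eps^{j_0}F/G=\sum_{j\ge j_0}\eps^jU_j$ is singular at every zero of $G(\cdot,\eps)$. Let $S$ be an irreducible component of $\{G(\cdot,0)=0\}$.
\begin{enumerate}
\item[(i)] Some $U_j$ has a pole along $S$.
\item[(ii)] Suppose also that $L^\eps U^\eps+U^\eps V^\eps U^\eps=0$, where the linear operator $L^\eps$ and the vector field $V^\eps$ have coefficients holomorphic in $(X,\eps)$. Let $L^0$ have order three, with $S$ noncharacteristic. If $j_0\ge0$, or if $V^0$ is not tangent to $S$, then $U_j=0$ for $j<0$ and $U_0$ has a pole along $S$.
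\end{enumerate}
\end{lemma}
\begin{proof}
(i) Near a generic point of $S$, choose coordinates $(\xi,X')$ with $S=\{\xi=0\}$. For small $X'$ and $\eps$, the series converges uniformly near a small circle $|\xi|=\rho$. If no $U_j$ had a pole, all negative Laurent coefficients of $U^\eps$ on this circle would vanish, and $U^\eps$ would be holomorphic inside it. But $G(\cdot,\eps)$ has zeros there by Hurwitz's theorem.

(ii) Let $j_1$ be the first index with a pole along $S$, and take $U_{j_0}\ne0$. Suppose that $j_0<0$. The coefficient of $\eps^{2j_0}$ gives $V^0U_{j_0}=0$, so $U_{j_0}$ has neither a zero nor a pole along $S$. The coefficient of $\eps^{j_0+j_1}$ then says that $U_{j_0}V^0U_{j_1}$ is regular along $S$, which is false. Hence $j_0\ge0$. If $j_1>0$, the coefficient of $\eps^{j_1}$ says that $L^0U_{j_1}+V^0(U_0U_{j_1})$ is regular along $S$, which is also false.
\end{proof}

\begin{lemma}\label{coset}
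Let $e\in\Z^N$ be primitive, and let the denominator of $v\in\K$ be a polynomial in $E^e$. Let $L$ be an operator with constant coefficients and symbol $L(n)$, so that $LE^n=L(n)E^n$. If none of the polynomials $\sigma\mapsto L(n+\sigma e)$, $n\in\Z^N$, is zero, then every pole of $v$ is a pole of $Lv$.
\end{lemma}
\begin{proof}
Write $v=\sum E^nv_n(E^e)$, with the $n$ distinct modulo $e$. On each $v_n$, the operator acts as a nonzero ordinary differential operator in $\omega(e)$ with constant coefficients.
\end{proof}

\section{The solutions of the conformable time fractional JM Equation}
The wave numbers may be complex in this section. With $w=(p+q)u/6$ and $\delta=3(p-q)/(p+q)$, equation (\ref{jm}) becomes
\begin{equation}
w_{xxxy}+3(w_xw_y)_x+rw_{y\tau}-sw_{xz}+\delta(w_yw_{xx}-w_xw_{xy})=0. \label{jmw}
\end{equation}
Its linear part has the symbol
\[
P(n)=a(n)^3b(n)-r\nu(n)b(n)-sa(n)c(n).
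\]
The phases are called \emph{nonresonant} if $P(n)\neq0$ for all $n\in\Z^N$ other than $0,\pm e_1,\dots,\pm e_N$. This implies their independence over $\mathbb Q$. An \emph{$N$-wave} is a solution (\ref{ansatz}) that is regular at $E_1=\dots=E_N=0$ and depends on every $E_i$.

Let $w$ be a nonresonant $N$-wave. Equation (\ref{jmw}) determines its Taylor coefficients of degree at least two from the linear ones. This fact is called \emph{uniqueness} below. Setting $E_i=0$ gives another solution, so uniqueness shows that no linear coefficient vanishes. Thus $P(e_i)=0$, and $P(2e_i)=12a_i^3b_i\ne0$. After subtracting a constant and rescaling the $E_i$, one has $w=\sum2a_iE_i+\cdots$.

The relations $P(e_i)=0$ are solved by
\begin{equation}
b_i=\lambda_ia_i,\qquad r\nu_i=-\tfrac12a_i(K_i+3\mu_i),\qquad sc_i=\tfrac32\lambda_ia_i(K_i+\mu_i),\qquad K_i=a_i^2, \label{par}
\end{equation}
with $\lambda_i\neq0$. In these parameters
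\begin{equation}
P(e_i\pm e_j)=\pm\tfrac32a_ia_jB_{ij}^\pm,\qquad B_{ij}^\pm=(\lambda_i+\lambda_j)(a_i\pm a_j)^2-(\lambda_i-\lambda_j)(\mu_i-\mu_j), \label{B}
\end{equation}
so $B_{ij}^\pm\ne0$. For $w=2f_x/f$, equation (\ref{jmw}) reads
\begin{equation}
\Bigl(\frac{\mathcal Pf\cdot f}{f^2}\Bigr)_x+\delta(w_yw_{xx}-w_xw_{xy})=0,\qquad \mathcal P=D_x^3D_y+rD_yD_\tau-sD_xD_z. \label{bil}
\end{equation}
It is solved by $f=1+E_i$. By uniqueness, this gives the restriction of $w$ to one variable.

Take $e^{\theta_i}=E_i$ and $A_{ij}=B_{ij}^-/B_{ij}^+$ in (\ref{f}). For disjoint sets $I$ and $J$, the coefficient of $\prod_{I}E_i\prod_JE_j^2$ in $\mathcal Pf\cdot f$ is then a nonzero multiple of Hirota's sum \cite{hirota}
\begin{equation}
S_I=\sum_{\sigma\in\{\pm1\}^I}P\Bigl(\sum_{i\in I}\sigma_ie_i\Bigr)\prod_{i<j,\ i,j\in I}B_{ij}^{-\sigma_i\sigma_j}, \label{S}
\end{equation}
where the superscript denotes a sign. The sum vanishes for $|I|\le2$.

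The first step bounds the degree of a rational perturbation.

\begin{lemma}\label{lin}
Let $2\le m\le N$. Let $f=\sum_{I\subset\{1,\dots,m-1\}}f_I\prod_IE_i$, with all $f_I\ne0$, and suppose that $w_0=2f_x/f$ solves (\ref{jmw}). Let $V=E_mv(E_1,\dots,E_{m-1})$, with $v\ne0$ rational, solve the linearization at $w_0$. Then $vf^2$ is a polynomial of degree at most two in each variable, and the residue of $V$ with respect to $x$ along $f=0$ vanishes.
\end{lemma}
\begin{proof}
For any order, the derivatives of $w_0$ contain only positive exponents. The leading exponent of $V$ is therefore a zero of $P$, and so it equals $e_m$. Hence the numerator and the denominator of $v$ have the same polytope.

Suppose that this polytope has an edge whose direction $e$ is not parallel to an axis. Select this edge by a form $\ell$ with all $\ell(e_i)\ne0$. Then $w_0^\eps=\mathrm{const}+O(\eps)$, with Laurent polynomials as coefficients. By Lemma \ref{persist}(i), some coefficient of $V^\eps$ has a pole. The linearized equation says that the linear part of (\ref{jmw}) maps the first such coefficient to a regular function. This contradicts Lemma \ref{coset} and nonresonance.

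All edges are thus parallel to the axes. Since $a_ib_i\ne0$, Lemma \ref{darboux}(i) shows that the poles of $V$ are noncharacteristic for $\partial_x^3\partial_y$. They must then lie on $f=0$. The polynomial $f$ is squarefree, and its factors are noncharacteristic for the same reason.

Choose linear coordinates on $\C^N$ in which $\partial_x$ is a coordinate field, and write $f=0$ locally as $X=x-\psi=0$. Then $w_0=2/X+O(1)$. A pole $X^{-j}$ of $V$ requires
\[
j(j+1)(j+2)(j+3)-12j(j+3)=0,
\]
so $j=2$. This proves the first claim.

Write $V=2\chi X^{-2}+\rho X^{-1}+O(1)$, with $\chi$ and $\rho$ independent of $x$. Modulo $\eps^2$, the function $w_0+\eps V$ is a solution and equals $R/(X-\eps\chi)+O(1)$, where $R=2+\eps\rho$. The most singular terms of (\ref{jmw}) give $24R=12R^2$, so $\rho=0$.
\end{proof}

\begin{lemma}\label{two}
If $\delta\ne0$, then either all $\lambda_i$ are equal or all $3\mu_i-\delta K_i$ are equal.
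\end{lemma}
\begin{proof}
Suppose that $\lambda_1\ne\lambda_2$. Set $E_3=\dots=E_N=0$, and let $V$ be the part of $w$ linear in $E_2$. Choose $A$ so that $V$ and $2\partial_x\bigl(E_2(1+AE_1)/(1+E_1)\bigr)$ have the same coefficient of the double pole. By Lemma \ref{lin}, their difference is a constant multiple of $E_2$. It is zero, because both equal $2a_2E_2$ at $E_1=0$.

Hence $f=1+E_1+E_2+AE_1E_2$ satisfies (\ref{bil}) to first order in $E_2$. Here $\mathcal Pf\cdot f=2CE_1E_2$, where $C=\frac32a_1a_2(AB_{12}^+-B_{12}^-)$. Dividing the first order terms by $2E_1E_2/(1+E_1)^3$ gives
\[
C\bigl[(a_1+a_2)+(a_2-a_1)E_1\bigr]=2\delta(\lambda_2-\lambda_1)K_1K_2\bigl[(a_2-a_1)+(a_1+a_2)AE_1\bigr].
\]
It follows that $a_1+a_2\neq0$ and $A=(a_1-a_2)^2/(a_1+a_2)^2$. By (\ref{B}),
\[
C=\frac{6K_1K_2(\lambda_2-\lambda_1)(\mu_2-\mu_1)}{(a_1+a_2)^2},
\]
and the constant terms give $3(\mu_2-\mu_1)=\delta(K_2-K_1)$. If the $\lambda_i$ are not all equal, the pairs with $\lambda_i\ne\lambda_j$ form a connected graph, and the claim follows.
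\end{proof}

\begin{lemma}\label{hirotaform}
If $\delta=0$, then all $S_I$ vanish and $w=2f_x/f$, where $f$ is (\ref{f}) with $A_{ij}=B_{ij}^-/B_{ij}^+$.
\end{lemma}
\begin{proof}
The claim is proved for restrictions to $m$ variables by induction. For $m\le2$ it follows from uniqueness. Let $m\ge3$, let $\tilde f$ be Hirota's function in $E_1,\dots,E_m$, and put $f=\tilde f|_{E_m=0}$. Let $W$ be the part of $w-2\tilde f_x/\tilde f$ linear in $E_m$.

By Lemma \ref{lin}, $W=E_mg/f^2$ with $g$ of degree at most two in each variable, and $W$ has zero residue. By induction, $E_1\cdots E_{m-1}$ divides $g$. The linearized operator at $2f_x/f$ maps $W$ to a nonzero constant times
\begin{equation}
S_{\{1,\dots,m\}}\,\partial_x\bigl(E_1\cdots E_m/f^2\bigr). \label{source}
\end{equation}
Let $E_i\to\infty$ for some $i<m$. Then (\ref{source}) tends to zero, so the limit of $W$ solves a homogeneous linearized equation. This limit has no term $\mathrm{const}\cdot E_m$, since $m\ge3$, and so it vanishes by nonresonance. Thus $g$ has degree at most one in each variable, and $W=CE_1\cdots E_m/f^2$.

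Suppose that $C\ne0$, and put $\alpha=a_1+\dots+a_m$. The vanishing of the residue means that $f$ divides $\alpha f_x-f_{xx}$. This polynomial has degree at most one in each variable and no constant term, so it is zero. Its coefficients of $E_1$ and $E_2$ give $\alpha=a_1=a_2$. Its coefficient of $E_1E_2$ is then $-2A_{12}a_1^2\ne0$, a contradiction.

Hence $W=0$ and $S_{\{1,\dots,m\}}=0$. So $2\tilde f_x/\tilde f$ is a solution, and it equals the restriction of $w$ by uniqueness.
\end{proof}

It remains to solve the algebraic system $S_I=0$. Put
\[
X_i=(1,\lambda_i^2,\mu_i),\qquad Y_i=\bigl(1,\lambda_i,\lambda_i(K_i+\mu_i)\bigr).
\]

\begin{lemma}\label{system}
Let $a_i\lambda_iB_{ij}^\pm\ne0$ for all $i\ne j$. All $S_I$ vanish if and only if the $X_i$ have rank at most two or the $Y_i$ have rank at most two.
\end{lemma}
\begin{proof}
\emph{Sufficiency.} Each $S_I$ is a polynomial in the $a_i,\lambda_i,\mu_i$. It is homogeneous in the $\lambda_i$ and is unchanged by a common shift of the $\mu_i$.

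Apply Theorem \ref{known}(a) with $(\partial_x,\partial_y,r\partial_\tau,s\partial_z)=(\partial_{t_1},\partial_{t_2},2\partial_{t_3},3\partial_{t_4})$. It gives $S_I=0$ when $\mu_i=\lambda_i^2$. Part (b), with $(\partial_{t_1},\partial_{t_{-1}},-\partial_{t_3},3\partial_{t_1})$ instead, gives $S_I=0$ when $\lambda_i(K_i+\mu_i)=2$.

By scaling, shifting and continuity, $S_I=0$ whenever $\mu_i=\alpha\lambda_i^2+\gamma$ for all $i$, or $\lambda_i(K_i+\mu_i)=\alpha\lambda_i+\gamma$ for all $i$. The remaining cases, with $\lambda_i^2$ or $\lambda_i$ constant, are limits of these, because a vertical line is a limit of nonvertical lines.

\emph{Three phases.} Put $h_1=\lambda_2+\lambda_3$, $g_1=(\lambda_2-\lambda_3)(\mu_2-\mu_3)$ and $m_1=h_1(K_2+K_3)-g_1$, and define the other quantities cyclically. All sums in this step are cyclic. Then $B_{23}^\pm=m_1\pm2h_1a_2a_3$ and
\[
P(e_1+e_2+e_3)=\tfrac32\sum a_2a_3\bigl(B_{23}^++2K_1(h_2+h_3)\bigr).
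\]
Summation over the signs keeps the terms that are even in each $a_i$. This gives $S_{\{1,2,3\}}=48K_1K_2K_3\,Q$, where
\[
Q=\sum h_2h_3\Bigl[m_1\bigl(m_1-m_2-m_3+2K_1(h_2+h_3)\bigr)-4h_1^2K_2K_3\Bigr].
\]
Let $\Delta_X=\sum\mu_1(\lambda_2^2-\lambda_3^2)$. The terms of $Q$ quadratic in the $K_i$ cancel. The coefficient of $K_1$ is
\[
h_2h_3g_1(2h_1-h_2-h_3)+h_1(h_2-h_3)(h_2g_3-h_3g_2)=2\lambda_1(\lambda_2-\lambda_3)\Delta_X .
\]
The terms free of the $K_i$ are
\[
\sum h_2h_3g_1(g_1-g_2-g_3)=2\Delta_X\sum\lambda_1\mu_1(\lambda_2-\lambda_3).
\]
Indeed, both sides are quadratic forms in the differences of the $\mu_i$. At $\mu=(1,0,0)$ both equal $2\lambda_1h_1(\lambda_2-\lambda_3)^2$, and they agree cyclically at the other two unit vectors. Therefore
\begin{equation}
S_{\{1,2,3\}}=96K_1K_2K_3\det(X_1,X_2,X_3)\det(Y_1,Y_2,Y_3). \label{S3}
\end{equation}

\emph{Necessity.} Suppose that all $S_I$ vanish and both families have rank three. By (\ref{S3}) and Theorem \ref{edm}, the indices split into two sets, with $X_i$ constant on $I'$ and $Y_i$ constant on $I''$. Each set has at least two elements, since otherwise one of the ranks is at most two.

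On $I'$, the relation $\lambda_i=-\lambda_j$ would give $B^\pm_{ij}=0$. So $\lambda_i=\lambda'$ on $I'$ and $\lambda_i=\lambda''$ on $I''$. Within each set the $K_i$ are distinct, by (\ref{B}). Moreover $\lambda'^2\ne\lambda''^2$, because the $X_i$ have rank three. After relabeling, scaling and shifting,
\[
\lambda_1=\lambda_2=\lambda'=1+\eta^2,\quad \lambda_3=\lambda_4=\lambda''=1-\eta^2,\quad \mu_1=\mu_2=\gamma,\quad \mu_3=-K_3,\quad\mu_4=-K_4,
\]
with $\eta\ne0$.

The sum $S=S_{\{1,2,3,4\}}$ is now computed by the degree count of \cite{hirota71}. Regard it as a polynomial in $K_1,\dots,K_4,\gamma$. It is homogeneous of degree eight. At $a_i=0$ it is a multiple of a three-phase sum, which vanishes by (\ref{S3}). At $a_1=a_2$ it is a multiple of $S_{\{3,4\}}=0$. It is symmetric in $K_1,K_2$, so it is divisible by $(K_1-K_2)^2$, and likewise by $(K_3-K_4)^2$. Hence
\[
S=C(\eta)\,K_1K_2K_3K_4(K_1-K_2)^2(K_3-K_4)^2 .
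\]
To find $C(\eta)$, put $\rho_\pm=1\pm\eta$, $\gamma=0$ and $(a_1,a_2,a_3,a_4)=(\rho_-\rho_+,\rho_+^2,\rho_+,\rho_-)$. For $i\le2<j$ one has $B_{ij}^\pm=2(a_i\pm\rho_-a_j)(a_i\pm\rho_+a_j)$. Thus $B_{13}^-=B_{23}^-=B_{14}^-=0$, and only $\sigma=\pm(1,1,-1,-1)$ contributes to (\ref{S}). For these signs,
\[
P=12\eta^4\rho_-\rho_+^3,\qquad B_{12}^-B_{34}^-=64\lambda'\lambda''\eta^4\rho_+^2,\qquad \prod_{i\le2<j}B_{ij}^+=4096\lambda'\rho_-^3\rho_+^7 .
\]
The factor multiplying $C(\eta)$ equals $256\eta^4\rho_-^4\rho_+^{12}$. So $C(\eta)=24576\lambda'^2\lambda''\eta^4\ne0$, which contradicts $S=0$.
\end{proof}

In the original variables, the result is as follows.

\begin{theorem}\label{thmjm}
Let the phases $\omega_i=a_ix+b_iy+c_iz-\nu_it^\beta/\beta$, $1\le i\le N$, be nonresonant. Equation (\ref{jm}) has an $N$-wave with these phases if and only if $a_i^3b_i-r\nu_ib_i-sa_ic_i=0$ for all $i$ and one of the following holds:
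\begin{enumerate}
\item[(i)] $p=q$, and the vectors $(a_i^2,\,b_i^2,\,a_i^4+2ra_i\nu_i)$ have rank at most two;
\item[(ii)] $p=q$, and the vectors $(a_i,b_i,c_i)$ have rank at most two;
\item[(iii)] $p\ne q$, and $b_i/a_i$ does not depend on $i$;
\item[(iv)] $p\ne q$, and there is a constant $\gamma$ such that
\[
r\nu_i=\gamma a_i-\frac{2p-q}{p+q}\,a_i^3,\qquad sc_i=b_i\Bigl(\frac{3p}{p+q}\,a_i^2-\gamma\Bigr).
\]
\end{enumerate}
The $N$-waves are then exactly the functions
\begin{equation}
u=u_0+\frac{12}{p+q}\,\partial_x\log f, \label{soljm}
\end{equation}
where $f$ is (\ref{f}) with $\theta_i=\omega_i+\theta_i^0$, and $u_0,\theta_i^0\in\C$. Here $A_{ij}=-P(e_i-e_j)/P(e_i+e_j)$ in (i) and (ii), and $A_{ij}=(a_i-a_j)^2/(a_i+a_j)^2$ in (iii) and (iv).
\end{theorem}
\begin{proof}
By (\ref{par}), conditions (i) and (ii) are those of Lemma \ref{system}, while (iii) and (iv) are those of Lemma \ref{two}. Lemmas \ref{two}--\ref{system} therefore give necessity. By uniqueness, it remains to show that (\ref{soljm}) is a solution.

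Lemma \ref{system} does this in cases (i) and (ii). It also does so in case (iii), where the $Y_i$ have rank at most two and the term with $\delta$ in (\ref{bil}) vanishes.

In case (iv) the $K_i$ are distinct, because $B^\pm_{ij}\ne0$. Introduce auxiliary variables by $\theta_i=a_ix+b_iy+a_i^3t_3+a_i^2b_it_4+\theta_i^0$. Lemma \ref{system} with all $\mu_i=0$ gives
\[
w_{xxxy}+3(w_xw_y)_x+\tfrac12w_{yt_3}-\tfrac32w_{xt_4}=0
\]
for generic $b_i$, and hence for all $b_i$. Theorem \ref{known}(c) gives $w_{xxxy}+6w_xw_{xy}-w_{yt_3}=0$. Multiply the first identity by $1+\delta/3$ and subtract $\delta/3$ times the second. The result is (\ref{jmw}) with
\[
r\partial_\tau=\tfrac{1+\delta}2\partial_{t_3}-\gamma\partial_x,\qquad s\partial_z=\tfrac{3+\delta}2\partial_{t_4}-\gamma\partial_y,
\]
and these are the relations in (iv).
\end{proof}

The function $f$ in case (iv) is the one known for the Bogoyavlenskii-Schiff equation \cite{ytsf}. The existence proof in this case needs only distinct $a_i^2$. With real parameters it gives smooth $N$-kink solutions of (\ref{jm}) in which the $a_i$ and $b_i$ are otherwise free.

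Nonresonance holds for generic parameters in each family. Indeed, setting all but one or two of the $a_i$ equal to zero shows that none of the countably many relevant $P(n)$ vanishes identically on the family.

\section{The solutions of the conformable time fractional ZK Equation}
In this section $a_i,b_i,c_i,\nu_i$ are real and $q,r,s$ have one sign. Rescaling $x,y,\tau$ and absorbing a real constant into $\D$ turns (\ref{zk}) into
\begin{equation}
u_\tau+u\,\D u+\partial_z\Delta u=0, \label{zkn}
\end{equation}
where $\Delta$ is the Laplacian in $x,y,z$. Write $k(n)=(a(n),b(n),c(n))$ and $\D E^n=d(n)E^n$. Let $u=F/G$ be a solution (\ref{ansatz}) with $\D u\ne0$, and let $\Pi$ be the polytope of $G$.

\begin{lemma}\label{bal}
The solution $u$ is balanced.
\end{lemma}
\begin{proof}
Fix an order. Let $m$ be the leading exponent of $u$, and let $m'$ be its least exponent with $d(m')\ne0$. Either $m=m'$ or $d(m)=0$, so $d(m+m')\ne0$. The leading exponent of $u\D u$ is $m+m'$. In the linear terms of (\ref{zkn}), every exponent with $d\ne0$ is at least $m'$. Hence $m\ge0$.
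\end{proof}

\begin{lemma}\label{edges}
Every edge $\Phi$ of $\Pi$, with primitive direction $e$, is of one of two types.
\begin{enumerate}
\item[(S)] Here $c(e)d(e)\ne0$ and $u_\Phi=\mathrm{const}+U_e$, where
\[
U_e=\frac{12j^2c(e)|k(e)|^2}{d(e)}\,\frac{Z}{(1+Z)^2},\qquad Z=\gamma E^{je},\quad \gamma\ne0,\quad j\in\Z_{>0}.
\]
The zeros of $G_\Phi$ are exactly the poles of $U_e$.
\item[(T)] Here $c(e)=d(e)=0$ and $k(e)\ne0$.
\end{enumerate}
At least one edge is of type (S).
\end{lemma}
\begin{proof}
Change the basis so that $e=e_1$, put $\theta=\omega_1$, and omit the argument $e$. The function $u_\Phi=U(\theta)$ satisfies $-\nu U'+dUU'+c|k|^2U'''=0$.

Suppose that $c\ne0$. By Lemma \ref{persist}(ii), every zero of $G_\Phi$ is a pole of $U$, which forces $d\ne0$. The function $U$ is finite at $E_1=0$. Let $W=U-U|_{E_1=0}$ vanish there to order $j$. Two integrations give $W'^2=j^2W^2-dW^3/(3c|k|^2)$, so $W=U_e$.

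Suppose that $k=0$. Then $\nu\ne0$ and $U$ is constant. The operator $\partial_\tau+U\D+\partial_z\Delta$ maps the first singular coefficient in (\ref{deg}) to a regular function. Its symbol is nonconstant on every line $n+\sigma e$, which contradicts Lemma \ref{coset}.

It remains to exclude $c=0\ne d$. Replace $\ell$ by a suitable multiple. By the Newton-Puiseux theorem, the denominator of $u^\eps$ has a formal root $\theta=\theta_0+\sum_{i\ge1}\psi_i\eps^i$, where $\theta_0$ is a zero of $G_\Phi$ and the $\psi_i$ are algebraic over $\C(E_2,\dots,E_N)$.

\emph{Case 1: all $\partial_z\psi_i$ vanish.} An irreducible factor $H$ of $G$ then shares this root with $H_z$, so $H$ divides $H_z$. The polytope of $H$ has an edge parallel to $e$, so $H$ does not divide $\D H$, by Lemma \ref{darboux}(i). Write $H=0$ locally as $X=\theta-\psi(\omega_2,\dots,\omega_N)=0$. Then $X_z=0$ and $\D X\ne0$.

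Let $u=hX^{-m}+\cdots$. The pole of $u\D u$ has order $2m+1$, and the other terms have poles of order at most $m+2$. Thus $m=1$ and $h^2\D X=2(\nabla X\cdot\nabla X)h_z$. It follows that $(1/h)_z\ne0$ and $(1/h)_{zz}=0$, contrary to Lemma \ref{darboux}(ii).

\emph{Case 2: there is a first $m$ with $\partial_z\psi_m\ne0$.} Near a generic point $(\omega_2,\dots,\omega_N)$, put
\[
\theta=\theta_0+\sum_{1\le i<m}\psi_i\eps^i+\eps^m\xi,\qquad U^\eps=\eps^mu^\eps .
\]
This substitution leaves $\partial_z$ unchanged. After multiplication of (\ref{zkn}) by $\eps^{3m}$, Lemma \ref{persist}(ii) applies with $L^0=|k|^2\partial_z\partial_\xi^2$, $V^0=d\,\partial_\xi$ and $S=\{\xi=\psi_m\}$. So $U_0$ is a nonconstant rational function of $\xi$, with coefficients algebraic over $\K$, and
\[
|k|^2\partial_z\partial_\xi U_0+\tfrac12dU_0^2\quad\text{is independent of }\xi .
\]
This forbids growth at $\xi=\infty$. Write $U_0=h_0+\sum_{i\ge j}h_i\xi^{-i}$, with $j\ge1$ and $h_j\ne0$. The coefficient of $\xi^{-j}$ gives $h_0=0$, and that of $\xi^{-2j}$ gives
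\[
(2j-1)|k|^2\partial_zh_{2j-1}=\tfrac12dh_j^2 .
\]
If $j=1$, then $1/h_1$ violates Lemma \ref{darboux}(ii). If $j\ge2$, the coefficient of $\xi^{-j-1}$ gives $\partial_zh_j=0$, and then $h_{2j-1}$ violates it.

Finally, if no edge were of type (S), then $d$ would be constant on $\Pi$. Lemma \ref{bal} would give $\D u=0$.
\end{proof}

The next lemma excludes oblique interactions. Its first step uses isotropic tangents of a complex curve, a device familiar from algebraic billiards \cite{bm}.

\begin{lemma}\label{faces}
If a two-dimensional face $\Phi$ of $\Pi$ contains an edge of type (S), then $k$ maps the plane parallel to $\Phi$ onto a line.
\end{lemma}
\begin{proof}
Suppose instead that $k$ is injective on this real plane. Choose the basis so that $e_1,e_2$ span it. Then $u_\Phi\in\C(E_1,E_2)$, and $\Delta$ is elliptic in the variables $\omega_1,\omega_2$.

\emph{Step 1: the zero set of $G_\Phi$ consists of lines.} Choose linear forms $\xi,\eta$ in $\omega_1,\omega_2$, with conjugate coefficients, such that $\Delta=\partial_\xi\partial_\eta$. The fields $\D$ and $\partial_z$ are real and nonzero in these variables. Hence their $\partial_\xi$-components $d_0$ and $c_0$ are nonzero.

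Suppose that an irreducible factor $H$ of $G_\Phi$ has a two-dimensional polytope. By Lemma \ref{darboux}(i), no nonzero constant field is tangent to the whole curve $H=0$. By Lemma \ref{persist}(ii), this curve is a pole of $u_\Phi$.

The quotient $d\xi/d\eta$ is a nonconstant meromorphic function on the compact Riemann surface of the curve. At a zero or pole of $E_1$ or $E_2$, the ratio $d\omega_1:d\omega_2$ is a ratio of integers, so $|d\xi/d\eta|=1$ there. The quotient must therefore vanish at a point with finite $\omega_1,\omega_2$. After a translation, $u_\Phi$ has a polar branch
\[
\xi=\gamma\eta^\alpha+\cdots,\qquad \gamma\ne0,\qquad \alpha=m/n>1,\qquad m,n\in\Z_{>0}.
\]
Put $U^\eps=\eps^{m+n}u_\Phi(\eps^m\xi,\eps^n\eta)$, and multiply (\ref{zkn}) by $\eps^{3m+2n}$. Lemma \ref{persist}(ii) applies to the reduced denominator of $u_\Phi$, with $L^0=c_0\partial_\xi^2\partial_\eta$, $V^0=d_0\partial_\xi$ and $S=\{\xi=\gamma\eta^\alpha\}$. The limit has the form $U_0=\eta^{-1-\alpha}h(\zeta)$, where $\zeta=\xi\eta^{-\alpha}$ and $h$ is rational with a pole at $\gamma$. One integration gives
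\[
\alpha\zeta h''+(1+2\alpha)h'=\frac{d_0}{2c_0}h^2+\mathrm{const}.
\]
The left side maps $\zeta^{-j}$ to $j\bigl(\alpha(j-1)-1\bigr)\zeta^{-j-1}$, and this coefficient is positive for $j\ge2$. As in Case 2 above, $h$ vanishes at infinity, and the constant is zero. The first term of $h$ at infinity must then be $-2c_0/(d_0\zeta)$. A next term $\zeta^{-j}$ would require $j(\alpha(j-1)-1)=-2$, which is impossible. So $h=-2c_0/(d_0\zeta)$ has no pole at $\gamma$, a contradiction.

Up to a monomial, $G_\Phi$ is therefore a product of polynomials in single exponentials $E^e$, one for each edge direction of $\Phi$.

\emph{Step 2: $u_\Phi$ is a single soliton.} Let $\theta=\omega(e)-\mathrm{const}=0$ be a zero line of $G_\Phi$ with $e$ of type (S). It is a pole of $u_\Phi$, by Lemma \ref{persist}(ii). The two most singular orders of (\ref{zkn}) show that the principal part is exactly $-12c(e)|k(e)|^2/(d(e)\theta^2)$, as it is for $U_e$.

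The face has at most one direction $e'$ of type (T), because $d$ is a nonzero form on its plane. Subtracting one $U_e$ for each direction of type (S) leaves a balanced function whose denominator depends only on $E^{e'}$. Hence
\[
u_\Phi=g(E^{e'})+\sum_eU_e,
\]
with $g$ constant if there is no such $e'$.

Choose an order in which $d(n)>0$ implies $n>0$. Write $g=g_0+g_1$, where $g_0$ is constant and $g_1$ has only positive exponents. Each $U_e$ vanishes at $E^e=0$ and at $E^e=\infty$. Limits of the form (\ref{deg}) therefore show that $g$ and each $g_0+U_e$ solve (\ref{zkn}).

The equation for $u_\Phi$ now says that $\D$ annihilates the sum of the pairwise products of the functions $g_1,U_e$. The nonzero ones among these functions have distinct leading exponents. If there were at least two, the sum of the products would have leading exponent $m_1+m_2$, the sum of the two smallest. This is impossible, since $d(m_1+m_2)>0$. So there is just one direction $e$ of type (S), and $u_\Phi=g_0+U_e$.

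Since $\Phi$ is two-dimensional, the direction $e'$ does occur. Thus $G_\Phi$ vanishes on a line $\omega(e')=\mathrm{const}$ along which $u_\Phi$ is regular.

\emph{Step 3: this cancellation is impossible.} Use the coordinates $\theta=\omega(e)/|k(e)|$ and $\zeta=\omega(e')/|k(e')|$. Shift them so that the line is $\zeta=0$ and $U_e$ has a pole at $\theta=0$. By Lemma \ref{persist}(i), there is a first coefficient $u_j$ in (\ref{deg}) with a pole along $\zeta=0$, and $j>0$. The linearized operator $\mathcal Lv=v_\tau+\partial_z\Delta v+\D(u_\Phi v)$ maps it to a function regular along $\zeta=0$.

Split $u_j$ into terms $E^nv(\theta,\zeta)$, with the $n$ distinct modulo $\Z e_1+\Z e_2$. Each term has the same property. Take a singular term, and write its principal part as
\[
E^n\sum_{i=0}^Mv_i(\theta)\,\partial_\zeta^{M-i}(1/\zeta),
\]
with $v_i$ meromorphic and $v_0\ne0$. The coefficients of $\mathcal L$ do not depend on $\zeta$, so $\mathcal L$ annihilates this principal part. Since $c(e')=d(e')=0$, the polynomial $V=\sum v_i(\theta)\sigma^{M-i}$ satisfies, identically in $\sigma$,
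\[
(\partial_\theta+\alpha_1)(\partial_\theta^2+2\chi\sigma\partial_\theta+\sigma^2+R_1)V+R_2V+(\partial_\theta+\alpha_2)(QV)=0 .
\]
Here $\chi$ is the cosine of the angle between $k(e)$ and $k(e')$, and $Q=d(e)u_\Phi/c(e)=-12\theta^{-2}+O(1)$. The $\alpha_i$ are constants, and the $R_i$ are polynomials of degree at most one in $\partial_\theta,\sigma$ with constant coefficients.

The highest power of $\sigma$ gives $v_0'+\alpha_1v_0=0$, so $v_0(0)\ne0$. Give weight one to each of $\sigma$, $\partial_\theta$ and $1/\theta$. The part of $V$ of highest weight has the form $\sum\gamma_i\sigma^{M-i}\theta^{-i-w}$ with $w\ge0$. It is annihilated by
\[
\partial_\theta\circ\bigl(\partial_\theta^2+2\chi\sigma\partial_\theta+\sigma^2-12\theta^{-2}\bigr).
\]
The first nonzero $\gamma_i$ must have $i+w=0$, so $w=0$ and $\gamma_0\ne0$. With $\gamma_i=0$ outside $0\le i\le M$, the other coefficients give
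\[
\gamma_i=2\chi(i-1)\gamma_{i-1}+\bigl(12-(i-1)(i-2)\bigr)\gamma_{i-2},\qquad i\ge1 .
\]
Thus $\gamma_1=0$, $\gamma_2=12\gamma_0$, $\gamma_3=48\chi\gamma_0$ and $\gamma_4=72(1+4\chi^2)\gamma_0\ne0$. The last nonzero coefficient $\gamma_J$ therefore has $J\ge4$. But the equation with $i=J+2$ requires $J(J+1)=12$, a contradiction.
\end{proof}

In the original variables, the complete list of solutions is as follows.

\begin{theorem}\label{thmzk}
Let $q,r,s$ have one sign. Let $u$ be a quotient of two finite sums, with complex coefficients, of exponentials of real linear forms in $x,y,z,t^\beta/\beta$. Then $u$ solves (\ref{zk}) if and only if it is of one of the following kinds.
\begin{enumerate}
\item[(i)] The nonlinear term vanishes. For $\D=\partial_z$, this means $u=g(x,y)$. For $\D=\partial_x$, it means that $u$ is a function $g(y)$ plus a finite linear combination of the exponentials $\exp\bigl(by+cz-c(sb^2+qc^2)t^\beta/\beta\bigr)$.
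\item[(ii)] There is a real form $\xi=ax+by+cz$, with $d=\D\xi\ne0$ and $\Gamma=c(ra^2+sb^2+qc^2)\ne0$, such that
\begin{equation}
u=u_0+\frac{12\Gamma}{pd}\,\partial_\xi^2\log f . \label{solzk}
\end{equation}
Here $f$ is (\ref{f}) with any number of phases,
\[
\theta_i=\kappa_i\xi-(\Gamma\kappa_i^3+pdu_0\kappa_i)\frac{t^\beta}{\beta}+\theta_i^0,\qquad A_{ij}=\Bigl(\frac{\kappa_i-\kappa_j}{\kappa_i+\kappa_j}\Bigr)^2,
\]
the $\kappa_i$ are distinct and positive, and $u_0,\theta_i^0\in\C$.
\end{enumerate}
\end{theorem}
\begin{proof}
The functions in (i) are solutions by inspection. For functions of $\xi$ and $\tau$, equation (\ref{zk}) is
\begin{equation}
u_\tau+pd\,uu_\xi+\Gamma u_{\xi\xi\xi}=0. \label{kdv}
\end{equation}
Theorem \ref{known}(c), a scaling and a Galilean transformation show that (\ref{solzk}) solves it.

Conversely, suppose that $\D u\ne0$, and fix an edge of $\Pi$ of type (S). The directions of a polytope are spanned by any one edge together with the two-dimensional faces containing it. By Lemmas \ref{bal} and \ref{faces}, $u$ therefore depends only on $\tau$ and on one form $\xi$ with $d\,\Gamma\ne0$.

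By Lemma \ref{edges}, $k$ does not vanish on any edge direction. So the wave number $\kappa$ with respect to $\xi$ has its minimum on $\Pi$ at a single vertex, which may be taken to be $0$. Expansion at this vertex gives $u=u_0+\sum C_nE^n$. The exponents lie in a semigroup generated by finitely many vectors with $\kappa>0$. In particular $|\nu(n)|\le\mathrm{const}\cdot\kappa(n)$, and only finitely many exponents have $\kappa(n)$ below a given bound. Equation (\ref{kdv}) becomes
\[
\bigl(\Gamma\kappa(n)^3+pdu_0\kappa(n)-\nu(n)\bigr)C_n=-\tfrac12pd\,\kappa(n)\sum_{n'+n''=n}C_{n'}C_{n''}.
\]

Call $n$ free if the bracket on the left vanishes. The bound on $\nu$ shows that only finitely many free exponents $n_i$ occur in $u$. Their wave numbers $\kappa_i$ are distinct, because $n$ is determined by $\omega(n)$. By induction on $\kappa$, every exponent that occurs is a sum of the $n_i$. A sum of two or more of them is not free, since the cube of a sum of positive numbers exceeds the sum of their cubes. Hence $u$ is determined by $u_0$ and the $C_{n_i}$. The solution (\ref{solzk}) has the same data when $12\Gamma\kappa_i^2e^{\theta_i^0}=pd\,C_{n_i}$, so it equals $u$.

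Now suppose that $\D u=0$. If $\D=\partial_z$, the equation gives $u_\tau=0$. If $\D=\partial_x$, every pole is characteristic for $\partial_z(\partial_z+i\partial_y)(\partial_z-i\partial_y)$, in the variables of (\ref{zkn}). The wave numbers are real, so Lemma \ref{darboux}(i) allows $G$ to be taken independent of $x$ and $z$.

Thus $u$ is a finite sum of terms $e^{cz}g_c(y,\tau)$, with $\partial_\tau g_c+c(\partial_y^2+c^2)g_c=0$. For $c=0$ this gives a function of $y$. For $c\ne0$, the term $\partial_y^2g_c$ excludes poles that depend on $y$, and then $\partial_\tau g_c$ excludes the others. So $g_c$ is a finite sum of exponentials, which gives (i).
\end{proof}

The sign condition cannot be dropped. Let $qr<0$, and take $\zeta=ax+cz\ne0$ with $ra^2+qc^2=0$. The function $W=\operatorname{sech}^2$ satisfies $W'''=-12(W-\frac13)W'$. Consequently
\[
u=\frac{12sc}{p\,\D\zeta}\Bigl(\operatorname{sech}^2\bigl(y+\log(1+e^\zeta)\bigr)-\frac13\Bigr)
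\]
solves (\ref{zk}). It is smooth and rational in $e^y$ and $e^\zeta$, and its crest is curved.

\section{Conclusion}
Solutions rational in exponential functions have been classified for two conformable time fractional equations, with no restriction on the degree or the number of phases. The nonresonant $N$-waves of the JM equation are those of Theorem \ref{thmjm}. For the ZK equation with $q,r,s$ of one sign, every solution rational in real exponentials with a nonzero nonlinear term is a planar KdV multi-soliton. Within these classes, a higher degree in the Kudryashov or multiple exp-function ansatz cannot produce anything further.

The waves of \cite{kh} are one-phase members of (\ref{soljm}) and (\ref{solzk}), after two corrections to the reduced equations there. The term $\nu br$ in the JM reduction should be $-\nu br$, and $a^2br$ in the ZK reduction should be $a^2cr$.

Resonant phases for the JM equation are not covered here. Neither are complex wave numbers or coefficients $q,r,s$ of mixed sign for the ZK equation.

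\end{document}
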